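\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}

\title{Rollercoasters, Two Points at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sequence of distinct real numbers is a {\em rollercoaster} if each of its maximal monotone stretches has three or more elements. Biedl et al.\ showed that any $n\geqslant 8$ distinct numbers, in any order, contain a rollercoaster subsequence with at least $\lceil n/2\rceil$ elements, that one can be found in linear time, and that the bound is best possible. We give a short and self-contained proof of all three statements. It rests on one rule: delete the first element and the element that follows the first monotone stretch, and recurse. The induction has a single base case, and it is itself the linear-time algorithm.
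\end{abstract}

\section{Introduction}

Cut a sequence of distinct real numbers at its local maxima and minima, letting each cut point belong to both adjacent pieces. The resulting monotone pieces are the {\em runs} of the sequence, and the sequence is a {\em rollercoaster} if each run has three or more elements. Thus $(4,7,9,5,1,3,6)$ is a rollercoaster, whereas $(4,7,9,5,6,8)$ is not, on account of the run $(9,5)$. We are interested in long rollercoasters that occur as subsequences, not necessarily contiguous, of a given sequence $S=(s_1,\dots,s_n)$.

We draw $s_i$ as the point $(i,s_i)$. Accordingly, the words {\em left} and {\em right} compare positions, and the words {\em above} and {\em below} compare values. The {\em length} of a sequence is its number of points.

Rollercoasters arose in the problem of drawing caterpillars on a prescribed point set with L-shaped edges~\cite{Biedl2017}. The following theorem of Biedl, Biniaz, Cummings, Lubiw, Manea, Nowotka, and Shallit~\cite{Biedl2018} settled a conjecture from that work.

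\begin{theorem}[Biedl et al., 2018]
\label{main-thr}
Let $n\geqslant 8$. In any sequence of $n$ distinct real numbers there is a rollercoaster of length at least $\lceil n/2\rceil$, and one can be found in $O(n)$ time. For every such $n$, some sequence of $n$ distinct numbers has no rollercoaster longer than $\lceil n/2\rceil$.
\end{theorem}

The hypothesis on $n$ is needed, since no rollercoaster in $(5,2,6,3,7,1,4)$ has more than three points~\cite{Biedl2018}.

We know of two earlier proofs of the lower bound. The original one~\cite{Biedl2018} sweeps the points while growing two subsequences at once. In each phase it splits the new points into two monotone chains, as in Dilworth's theorem, and then cuts and rejoins the chains to restore an invariant. This gives length $\lceil n/2\rceil-1$ in linear time. The last point is recovered by a case analysis of the two ends of the sweep.

The second proof is due to Kim and Manea~\cite{Kim2026}, who determine the exact guarantee for every minimum run length $k$. For $k=3$, their argument repeatedly deletes at most four points so that the length of a longest rollercoaster drops by two. The points are selected by the length of a longest rollercoaster ending at them. The argument also needs bounds on the size of a sequence whose rollercoasters have length at most $3$, $4$, or $5$. The first two come from counting the rank pairs of Seidenberg~\cite{Seidenberg1959}, and the third from a structural analysis of the points at which one rollercoaster ends and another starts. The time bound that they derive from this proof is $O(n\log n)$ for $k=3$. Linear time can be restored by appealing to the dynamic program of Gawrychowski, Manea, and Serafin~\cite{Gawrychowski2019}, which finds a longest rollercoaster.

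\subsection{Our Contributions}

In Section~\ref{proof-section} we prove Theorem~\ref{main-thr} from scratch, by an induction that gives up two points to gain one. The two points are read off from the first run of the input, so linear time requires only a pointer that never moves left. The induction builds a single rollercoaster, and changes it only by adding points at its left end. Its one base case is that five points contain a monotone subsequence of length three.

The new ingredient is the two-point deletion rule, together with the induction hypothesis that makes it work (Lemma~\ref{main-lemma}). That hypothesis leaves the first point of the input out of the count, and so plays the role of the short first run allowed in the pseudo-rollercoasters of~\cite{Biedl2018}. The general plan of deleting a few points and then attaching a monotone chain is used by Kim and Manea~\cite{Kim2026}. So is the second sentence of Proposition~\ref{five-prop}, which we apply once, when $n$ is odd. We do not reprove their results for $k>3$, nor the covering by two pseudo-rollercoasters that the sweep of~\cite{Biedl2018} produces along the way.

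\section{A Proof of Theorem~\ref{main-thr}}
\label{proof-section}

A {\em monotone triple} is an increasing or decreasing subsequence of three points. We begin with the smallest nontrivial case of the theorem of Erd\H{o}s and Szekeres~\cite{Erdos1935}.

\begin{proposition}
\label{five-prop}
Any five points contain a monotone triple. Consequently, in any sequence, all but at most four points are the last point of a monotone triple.
\end{proposition}

\begin{proof}
If no three consecutive points among the five are monotone, then up to symmetry their values satisfy $a<b>c<d>e$. If $b<d$ take $(a,b,d)$, and otherwise take $(b,d,e)$. For the second statement, note that the points at which no monotone triple ends cannot contain a monotone triple.
\end{proof}

We will lengthen rollercoasters in two ways.

\begin{observation}
\label{prepend-obs}
Let $R$ be a rollercoaster with first point $z$, and let $a$ and $b$ be points to the left of~$z$.
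\begin{enumerate}
\item[\textup{(i)}] If $(a,b,z)$ is a monotone triple, then prepending $a,b$ to $R$ gives a rollercoaster.
\item[\textup{(ii)}] If $a$ is above $z$ and $b$ is below $z$, then prepending a suitable one of them to $R$ gives a rollercoaster.
\end{enumerate}
\end{observation}

Indeed, in (i) the triple either merges with the first run of $R$ or becomes a new run of length three. In (ii) we lengthen the first run, using $a$ if it decreases and $b$ if it increases.

\subsection{A Recursive Algorithm}
\label{algorithm-section}

The proof of the next lemma is our algorithm; Figure~\ref{step-fig} illustrates it.

\begin{lemma}
\label{main-lemma}
Let $T=(w,x,\dots)$ be a sequence of $2m$ points, where $m\geqslant 3$. Then $T$ contains a rollercoaster $R$ that has at least $m$ points other than $w$, and that contains $w$ only if it also contains~$x$.
\end{lemma}

\begin{proof}
We use induction on $m$.

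\medskip\noindent{\bf The Base Case:}
If $m=3$, let $R$ be a monotone triple among the five points other than $w$.

\medskip\noindent{\bf The Recursive Step:}
Let $m\geqslant 4$. If $T$ is monotone, take $R=T$. Otherwise let $t$ be the last point of the first run of $T$ (possibly $t=x$), and let $y$ be the point after $t$. By symmetry assume that the first run increases, so that $w$ is below $x$ and $y$ is below $t$.

Delete $w$ and $y$. The remaining sequence $T'$ starts at $x$, so by induction it contains a rollercoaster $R'$ with at least $m-1$ points other than $x$. Let $z$ be the first point of $R'$. If $z$ is below $x$, then $z$ is not on the first run of $T$, and so it lies to the right of $y$. Hence Observation~\ref{prepend-obs} lets us form a rollercoaster $R$ as follows.
\begin{enumerate}
\item If $z=x$, keep $R'$ as it is.
\item If $z$ is above $x$, then $(w,x,z)$ increases. Prepend $w,x$.
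\item If $z$ is below $x$ and above $y$, prepend the suitable one of $x$ and $y$.
\item If $z$ is below $x$ and below $y$, then $(t,y,z)$ decreases. Prepend $t,y$.
\end{enumerate}
In each case $R$ contains $x$ or $y$, and neither is among the $m-1$ points already counted. Thus $R$ has at least $m$ points other than $w$. It contains $w$ only in case~2, and there it also contains $x$.
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=1cm,y=0.9cm]
\draw[dashed,gray] (0.9,1.9) -- (9.6,1.9);
\draw[dashed,gray] (3.4,0.7) -- (9.6,0.7);
\draw[thick] (0,1.0) -- (0.9,1.9) -- (1.7,2.3) -- (2.5,3.0) -- (3.4,0.7);
\foreach \a/\b in {0.9/1.9,1.7/2.3,2.5/3.0} {\fill (\a,\b) circle (2.3pt);}
\foreach \a/\b in {0/1.0,3.4/0.7} {\draw[thick,fill=white] (\a,\b) circle (2.6pt);}
\node[above left] at (0,1.0) {$w$};
\node[above left] at (0.9,1.9) {$x$};
\node[above=2pt] at (2.5,3.0) {$t$};
\node[below left] at (3.4,0.7) {$y$};
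\node[right] at (4.8,2.5) {case 2: prepend $w,x$};
\node[right] at (4.8,1.3) {case 3: prepend $x$ or $y$};
\node[right] at (4.8,0.1) {case 4: prepend $t,y$};
\end{tikzpicture}
\caption{The recursive step. The hollow points are deleted, and the height of $z$ decides what is prepended afterwards. When $y$ is above $x$, case~3 does not occur.}
\label{step-fig}
\end{figure}

For example, $(4,7,9,2,5,10,1,8,3,6)$ is reduced first to $(7,9,5,10,1,8,3,6)$ and then to $(9,10,1,8,3,6)$, where we may choose the triple $(1,3,6)$. On the way back, case~4 gives $(9,5,1,3,6)$, and then case~2 gives $(4,7,9,5,1,3,6)$.

\subsection{Length and Running-Time Analysis}

Let $S$ be a sequence of $n\geqslant 8$ points. We verify the three claims of Theorem~\ref{main-thr} in turn.

\medskip\noindent{\bf Length:}
If $n$ is even, apply Lemma~\ref{main-lemma} to $S$.

If $n$ is odd, write $n=2m+3$. Then $m\geqslant 3$, and we need a rollercoaster of length at least $m+2$. By Proposition~\ref{five-prop} we can choose $n-4=2m-1$ points, each of which is the last point of a monotone triple in $S$. Let $x$ be the leftmost chosen point, and let $(v,w,x)$ be a monotone triple. Apply Lemma~\ref{main-lemma} to the sequence formed by $w$ and the chosen points, and let $R$ be the result.

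If $R$ contains $w$, then it has at least $m+1$ points and starts with $w,x$, so we can lengthen its first run by prepending $v$. Otherwise $R$ has at least $m$ points and starts at a chosen point, so we can prepend two points by Observation~\ref{prepend-obs}(i). Either way we obtain a rollercoaster of length at least $m+2=\lceil n/2\rceil$.

\medskip\noindent{\bf Running Time:}
In Lemma~\ref{main-lemma}, keep $T$ and the rollercoaster in linked lists, and obtain $T'$ from $T$ in place. The deepest call takes $O(n)$ time. Every other call takes constant time, apart from the scan that finds $t$. The points from $x$ to $t$ form a monotone prefix of $T'$, so the next call can resume this scan at $t$. The scan therefore never moves left, and all calls together take $O(n)$ time.

For odd $n$ we also need the points at which monotone triples end, with one triple for each. A point ends an increasing pair exactly when it is above the lowest earlier point. It ends an increasing triple exactly when it is above the lowest earlier point that ends an increasing pair. One pass maintains these two lowest points and records them as predecessors; this is the classical algorithm for increasing subsequences~\cite{Fredman1975}, cut off at length three. A symmetric pass finds the decreasing triples.

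\medskip\noindent{\bf Tightness:}
We use the standard example (see, e.g.,~\cite{Kim2026}), namely the first $n$ terms of $2,1,4,3,6,5,\dots$. They form $\lceil n/2\rceil$ blocks $(2i,2i-1)$, the last of which may be incomplete. Two points form a decreasing pair exactly when they share a block. Hence there is no decreasing triple, so every rollercoaster is a single increasing run, which takes at most one point from each block. This completes the proof of Theorem~\ref{main-thr}. \qed

\end{document}
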